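\documentclass[11pt]{article}
\usepackage[british]{babel}
\usepackage{fullpage,amsmath,amssymb,amsthm,float}
\floatstyle{ruled}
\restylefloat{table}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\cait}{\textsf{CaIT}}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\rel}{\mathrel{\mathcal R}}
\newcommand{\nil}{\mathsf{nil}}
\newcommand{\zero}{\mathbf 0}
\newcommand{\stat}{\mathtt s}
\newcommand{\mob}{\mathtt m}
\newcommand{\node}[5]{#1[#2\bowtie #3]^{#4}_{#5}}
\newcommand{\nd}[1]{\node n\I{#1}\mu h}
\newcommand{\tout}[2]{\lfloor #1\rfloor #2}
\newcommand{\out}[2]{\overline{#1}\langle #2\rangle}
\newcommand{\fix}[1]{\mathsf{fix}\,#1.}
\newcommand{\res}[1]{(\nu #1)}
\newcommand{\sub}[2]{\{#1/#2\}}
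\newcommand{\tr}[1]{\xrightarrow{#1}}
\newcommand{\Tr}[1]{\overset{#1}{\Longrightarrow}}
\newcommand{\notau}{\overset{\tau}{\nrightarrow}}
\newcommand{\mv}[1]{\overset{#1}{\longmapsto}}
\newcommand{\rng}{\operatorname{rng}}
\newcommand{\thr}{\operatorname{th}}
\newcommand{\nxt}{\operatorname{next}}
\newcommand{\rn}[1]{\textrm{(#1)}}

\title{A Short Proof of Full Abstraction\\ for a Calculus of the Internet of Things}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof that weak \emph{bisimilarity} coincides
with \emph{reduction barbed congruence} in \cait, the calculus for the Internet
of Things of Castiglioni, Lanotte and Merro. For soundness, closure under sensor
updates is obtained by choosing a smallest network in a bisimilarity class. For
completeness, a permanent \emph{clock} is placed beside the networks under test,
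and no observing context ever has to be cancelled.
\end{abstract}

\section{Introduction}

A device in the \emph{Internet of Things} (IoT) has two environments: other
devices, which it reaches through channels, and the physical world, which it
reaches through \emph{sensors} and \emph{actuators}. Lanese et al.~\cite{LBD13}
described such systems by a process calculus. Castiglioni, Lanotte and
Merro~\cite{CLM15} then introduced the timed calculus \cait, with mobile nodes
and channels of limited range (see also~\cite{LM16,LM18}). Their main result is
\emph{full abstraction}: two networks are weakly bisimilar exactly when they are
reduction barbed congruent~\cite[Cor.~1]{CLM15}.

Two boiler controllers show where the difficulties lie. Suppose that they are
bisimilar and that the temperature drops. Soundness requires them to be
bisimilar immediately after the drop. However, weak bisimilarity lets the second
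controller work silently before it answers the change, and it may use those steps
to read the old temperature. Suppose instead that no context separates the
controllers. Completeness requires each action of one to be matched by the other
in the same time interval. A test can force such a match, but it then relates the
two derivatives only in the presence of whatever is left of the test.

In~\cite{CLM15} the first difficulty is met by a well-founded induction on pairs
of networks, in which updates are undone and redone. The second is met by two
lemmas that cancel used tests, and by separate results on the observation of
time and of barbs. We replace this machinery with two direct arguments.
\begin{itemize}
\item The bisimilarity classes of the two updated networks lie on a common cycle
of silent steps and updates. Silent steps consume prefixes, so a network with the
fewest prefixes in its class must follow the cycle without any silent step. The
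two classes are therefore equal.
\item A one-line clock process stops time, lets exactly one unit pass when asked,
and returns to its initial state. Being equivalent \emph{beside a clock and some
terminated nodes} is already a bisimulation, so nothing needs to be cancelled.
\end{itemize}
The theorem is proved for all well-formed networks, including those in which an
update cannot be undone (Rem.~\ref{rem:undo}). We use the definitions
of~\cite{CLM15} and assume none of its results.

\paragraph{Outline}
Sec.~\ref{sec:calculus} recalls the calculus and its contextual equivalence.
Sec.~\ref{sec:lts} recalls the labelled semantics and relates it to reductions.
Sec.~\ref{sec:fa} proves full abstraction. Sec.~\ref{sec:concl} compares the proof
with earlier work. The Appendix checks that the two semantics agree.

\section{The calculus}\label{sec:calculus}

Networks and processes are generated by the grammar
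\[
\begin{array}{rcl}
M,N &::=& \zero \ \big|\ \nd P \ \big|\ M|N \ \big|\ \res c M\\[3pt]
P,Q &::=& \nil \ \big|\ \rho.P \ \big|\ \tout{\pi.P}Q \ \big|\ P|Q \ \big|\
          [b]P;Q \ \big|\ X \ \big|\ \fix X P
\end{array}
\]
with prefixes $\rho\in\{\sigma,\,@(x),\,s?(x),\,a!v\}$ and
$\pi\in\{\out cv,\,c(x)\}$. The node $\nd P$ has name $n$ and location $h$, and
is stationary ($\mu=\stat$) or mobile ($\mu=\mob$). Its \emph{interface} $\I$
stores the values of its sensors $s$ and actuators $a$; the value of a sensor
belongs to the domain of that sensor. The four prefixes $\rho$ wait one time
unit, read the location, read a sensor and write an actuator. The process
$\tout{\pi.P}Q$ offers a communication and times out to $Q$. Guards $b$ are
decidable and include equality of values. In $\sigma.Q$ and $\tout{\pi.P}Q$,
everything inside $Q$ is \emph{time-guarded}. In $\fix XP$, every occurrence of
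$X$ must be time-guarded in $P$.

Locations carry a distance $d(h,k)\in\mathbb N$. Each channel has a range
$\rng(c)\in\mathbb N\cup\{-1,\infty\}$, where $-1$ marks communication inside a
node. For a fixed $\delta\in\mathbb N$, the locations that a node may occupy
after one time unit are $\nxt(\stat,h)=\{h\}$ and
$\nxt(\mob,h)=\{k: d(h,k)\le\delta\}$.

\begin{definition}
A network is \emph{well-formed} if distinct nodes share no name, actuator or
node-dependent sensor; each process uses only sensors and actuators of its own
interface; and the remaining sensors, called location-dependent, occur only in
stationary nodes.
\end{definition}

As in~\cite{CLM15}, all networks are closed and well-formed, and fresh node names
and fresh actuators with values $0,1$ are always available. Terms are taken up to
renaming of bound names, respecting ranges.

\subsection{Reduction semantics}

\emph{Structural congruence} $\equiv$ is the least congruence for which both
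parallel compositions are commutative monoids, with units $\nil$ and $\zero$, a
conditional is congruent to the branch selected by its guard, and
\begin{gather*}
\fix XP\equiv P\sub{\fix XP}X,\qquad \res c\zero\equiv\zero,\qquad
\res c\res gM\equiv\res g\res cM,\\
\res c(M|N)\equiv M|\res cN\quad\text{if $c$ does not occur in $M$.}
\end{gather*}
Tab.~\ref{tab:red} defines silent reductions $\to_\tau$, actuator changes $\to_a$
and time steps $\to_\sigma$.\footnote{The time rules for stationary and mobile
nodes are merged by means of $\nxt$. In \rn{glbcom}, \cite{CLM15} prints the same
letter for both interfaces; they are independent, as in its labelled semantics.}
We put ${\to}={\to_\tau}\cup{\to_\sigma}$. Thus $\to^*$ may let time pass but
never changes an actuator.

\begin{table}[t]
\small
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{ll}
\rn{pos} & \nd{@(x).P}\to_\tau\nd{P\sub hx}\\
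\rn{sensread} & \nd{s?(x).P}\to_\tau\nd{P\sub{\I(s)}x}\\
\rn{actunchg} & \nd{a!v.P}\to_\tau\nd P\quad\text{if }\I(a)=v\\
\rn{actchg} & \nd{a!v.P}\to_a\node n{\I[a\mapsto v]}P\mu h
   \quad\text{if }\I(a)\ne v\\
\rn{loccom} & \nd{\tout{\out cv.P}R\,|\,\tout{c(x).Q}S}\to_\tau\nd{P|Q\sub vx}
   \quad\text{if }\rng(c)=-1\\
\rn{glbcom} & \nd{\tout{\out cv.P}R}\,|\,\node m\J{\tout{c(x).Q}S}{\mu'}k\\
 & \qquad\to_\tau\nd P\,|\,\node m\J{Q\sub vx}{\mu'}k
   \quad\text{if }d(h,k)\le\rng(c)\\
\rn{parp} & \prod_i\node{n_i}{\I_i}{P_i|Q_i}{\mu_i}{h_i}\to_\omega
   \prod_i\node{n_i}{\I'_i}{P'_i|Q_i}{\mu'_i}{h'_i}\\
 & \qquad\text{if }\omega\ne\sigma\text{ and }
   \prod_i\node{n_i}{\I_i}{P_i}{\mu_i}{h_i}\to_\omega
   \prod_i\node{n_i}{\I'_i}{P'_i}{\mu'_i}{h'_i}\\
\rn{parn} & M|N\to_\omega M'|N\quad\text{if }\omega\ne\sigma
   \text{ and }M\to_\omega M'\\
\rn{time} & \nd{\prod_i\tout{\pi_i.P_i}{Q_i}\,|\,\prod_j\sigma.R_j}\to_\sigma
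   \node n\I{\prod_iQ_i\,|\,\prod_jR_j}\mu k\\
 & \qquad\text{if the left side has no $\tau$-reduction and }k\in\nxt(\mu,h)\\
\rn{timepar} & M|N\to_\sigma M'|N'\quad\text{if }M\to_\sigma M',\
   N\to_\sigma N'\text{ and }M|N\nrightarrow_\tau\\
\rn{timezero} & \zero\to_\sigma\zero\\
\rn{res} & \res cM\to_\omega\res cM'\quad\text{if }M\to_\omega M'\\
\rn{struct} & M\to_\omega M'\quad\text{if }M\equiv N\to_\omega N'\equiv M'
\end{array}
\]
\caption{Reduction semantics, with $\omega\in\{\tau,a,\sigma\}$}\label{tab:red}
\end{table}

\subsection{Behavioural equivalence}

The \emph{barb} $M\downarrow_{a@h!v}$ holds if some node of $M$ located at $h$
has $\I(a)=v$. For $v$ in the domain of $s$, the \emph{update} $M[s@h\mapsto v]$
sets $s$ to $v$ in every node of $M$ that is located at $h$ and has the sensor
$s$. It changes nothing else.

\begin{definition}
\emph{Reduction barbed congruence}~\cite{HY95,CLM15}, written $\cong$, is the
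largest symmetric relation $\rel$ with the following properties, whenever
$M\rel N$.
\begin{itemize}
\item \emph{Barb preservation.} If $M\downarrow_{a@h!v}$ then
$N\to^*N'\downarrow_{a@h!v}$ for some $N'$.
\item \emph{Reduction closure.} If $M\to M'$ then $N\to^*N'$, and if $M\to_aM'$
then $N\to^*\to_a\to^*N'$, in both cases for some $N'$ with $M'\rel N'$.
\item \emph{Contextuality.} $M|O\rel N|O$ for every $O$ that makes both sides
well-formed; $\res cM\rel\res cN$ for every $c$; and
$M[s@h\mapsto v]\rel N[s@h\mapsto v]$ for every update.
\end{itemize}
\end{definition}

\section{Labelled transition semantics}\label{sec:lts}

\subsection{Intensional semantics}

Tab.~\ref{tab:lts} gives the transitions of processes and networks. A conditional
has the transitions of its selected branch, and the rules for parallel
composition also apply with the two sides exchanged.

\begin{table}[t]
\small
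\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{ll}
\text{Axioms} & \tout{\out cv.P}Q\tr{\overline cv}P\qquad
   \tout{c(x).P}Q\tr{cv}P\sub vx\\
 & @(x).P\tr{@h}P\sub hx\qquad s?(x).P\tr{s?v}P\sub vx\qquad a!v.P\tr{a!v}P\\
 & \nil\tr\sigma\nil\qquad\sigma.P\tr\sigma P\qquad\tout{\pi.P}Q\tr\sigma Q\\
\rn{ParP} & P|Q\tr\lambda P'|Q\quad\text{if }P\tr\lambda P',\ \lambda\ne\sigma\\
\rn{Com} & P|Q\tr\tau P'|Q'\quad\text{if }P\tr{\overline cv}P',\
   Q\tr{cv}Q',\ \rng(c)=-1\\
\rn{TimeParP} & P|Q\tr\sigma P'|Q'\quad\text{if }P\tr\sigma P',\
   Q\tr\sigma Q',\ P|Q\notau\\
\rn{Fix} & \fix XP\tr\lambda Q\quad\text{if }P\sub{\fix XP}X\tr\lambda Q\\[6pt]
\text{Nodes} & \nd P\tr\tau\nd{P'}\quad\text{if }P\tr\lambda P',\
   \lambda\in\{\tau,\,@h,\,s?\I(s),\,a!\I(a)\}\\
 & \nd P\tr a\node n{\I[a\mapsto v]}{P'}\mu h\quad\text{if }P\tr{a!v}P',\
   \I(a)\ne v\\
 & \nd P\tr{\lambda @h}\nd{P'}\quad\text{if }P\tr\lambda P',\
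   \lambda\in\{\overline cv,cv\},\ \rng(c)\ge0\\
 & \nd P\tr\sigma\node n\I{P'}\mu k\quad\text{if }P\tr\sigma P',\
   \nd P\notau,\ k\in\nxt(\mu,h)\\
\rn{ParN} & M|N\tr\ell M'|N\quad\text{if }M\tr\ell M',\ \ell\ne\sigma\\
\rn{GlbCom} & M|N\tr\tau M'|N'\quad\text{if }M\tr{\overline cv@h}M',\
   N\tr{cv@k}N',\ d(h,k)\le\rng(c)\\
\rn{TimePar} & M|N\tr\sigma M'|N'\quad\text{if }M\tr\sigma M',\
   N\tr\sigma N',\ M|N\notau\\
\rn{TimeZero} & \zero\tr\sigma\zero\\
\rn{Res} & \res cM\tr\ell\res cM'\quad\text{if }M\tr\ell M'
   \text{ and $c$ does not occur in $\ell$}
\end{array}
\]
\caption{Intensional semantics}\label{tab:lts}
\end{table}

The two tables have a common description. A \emph{thread} is a process $G$ of the
form $\rho.P$ or $\tout{\pi.P}Q$. The multiset of threads of a process is given by
\begin{gather*}
\thr(\nil)=\emptyset,\qquad \thr(G)=\{G\},\qquad
\thr(P|Q)=\thr(P)\uplus\thr(Q),\\
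\thr(\fix XP)=\thr(P)\sub{\fix XP}X,
\end{gather*}
and a conditional has the threads of its selected branch. Starting from a closed
process, this recursion meets neither a process variable nor an open guard. After
renaming bound channels apart, every network is congruent to its \emph{flat form}
$\res{\tilde c}\prod_i\node{n_i}{\I_i}{\prod\thr(P_i)}{\mu_i}{h_i}$.

\begin{definition}[Moves]\label{def:moves}
We write $M\mv\ell M'$ if $M'$ is congruent to the result of one of the following
operations on the flat form of $M$.
\begin{enumerate}
\item[(M1)] In a node at $h$ with interface $\I$, a thread $@(x).P$, $s?(x).P$ or
$a!v.P$ becomes $P\sub hx$, $P\sub{\I(s)}x$ or $P$, respectively. In the last
case $a$ is set to $v$. The label is $a$ if this changes the interface, and
$\tau$ otherwise.
\item[(M2)] Threads $\tout{\out cv.P}R$ and $\tout{c(x).Q}S$ become $P$ and
$Q\sub vx$, with label $\tau$. Either they are in one node and $\rng(c)=-1$, or
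they are in distinct nodes at distance at most $\rng(c)$.
\item[(M3)] In a node at $h$, a thread $\tout{\out cv.P}R$ becomes $P$, with
label $\overline cv@h$, or a thread $\tout{c(x).Q}S$ becomes $Q\sub vx$, with
label $cv@h$. Here $c$ is not restricted and $\rng(c)\ge0$.
\item[(M4)] If neither (M1) nor (M2) applies, every thread $\sigma.Q$ or
$\tout{\pi.P}Q$ becomes $Q$, and each node $n_i$ goes to a location in
$\nxt(\mu_i,h_i)$. The label is $\sigma$.
\end{enumerate}
\end{definition}

\begin{theorem}[Harmony]\label{thm:harmony}
Congruent networks have the same moves. Moreover, $M\mv\ell M'$ if and only if
$M\tr\ell\equiv M'$. For $\ell\in\{\tau,a,\sigma\}$, both are equivalent to
$M\to_\ell M'$.
\end{theorem}

The proof is a check of the rules, given in the Appendix. Three facts can be read
off Def.~\ref{def:moves}.
\begin{enumerate}
\item[(F1)] Transitions preserve the name, the tag and the sets of sensors and
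actuators of each node, and they preserve well-formedness. A $\tau$-transition
changes no interface and no location.
\item[(F2)] A network that has a $\tau$-transition, or a thread $a!v.P$, has no
$\sigma$-transition.
\item[(F3)] A $\tau$-transition consults at most one sensor, in one node.
\end{enumerate}

\subsection{Extensional semantics}

The \emph{extensional} transitions $M\tr\alpha M'$ are those labelled $\tau$, $a$
or $\sigma$, together with
\[
\begin{array}{ll}
M\tr{\overline cv\triangleright k}M' &
  \text{if $M\tr{\overline cv@h}M'$ for some $h$ with $d(h,k)\le\rng(c)$,}\\
M\tr{cv\triangleright k}M' &
  \text{if $M\tr{cv@h}M'$ for some $h$ with $d(h,k)\le\rng(c)$,}\\
M\tr{s@h?v}M[s@h\mapsto v] & \text{if $v$ is in the domain of $s$,}\\
M\tr{a@h!v}M & \text{if $M\downarrow_{a@h!v}$.}
\end{array}
\]
The first two say precisely that $M$ can communicate with a partner located
at~$k$.

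\section{Full abstraction}\label{sec:fa}

Let $\Longrightarrow$ be $(\tr\tau)^*$ and let $\Tr\alpha$ be
$\Longrightarrow\tr\alpha\Longrightarrow$. The relation $\Tr{\hat\alpha}$ is
$\Longrightarrow$ for $\alpha=\tau$, and $\Tr\alpha$ for every other action.

\begin{definition}[Bisimulation]
A symmetric relation $\rel$ is a \emph{bisimulation} if, whenever $M\rel N$,
every extensional transition $M\tr\alpha M'$ has an answer $N\Tr{\hat\alpha}N'$
with $M'\rel N'$. \emph{Bisimilarity}, written $\approx$, is the largest
bisimulation.
\end{definition}

As in any transition system, $\approx$ is an equivalence. Structural congruence
respects barbs and contexts, and by Thm.~\ref{thm:harmony} it respects transitions
and reductions. So closing $\approx$ or $\cong$ under $\equiv$ preserves its
defining properties, and adds no pairs. From now on we identify congruent
networks; then $\to_\omega$ and $\tr\omega$ are the same relation.

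We start with sensor updates. Count the prefixes of a term that are not
time-guarded, and let the \emph{weight} $\|M\|\in\mathbb N$ be the least count
among the terms congruent to $M$.

\begin{lemma}\label{lem:weight}
A $\tau$-transition strictly decreases the weight. An update does not increase it.
\end{lemma}
\begin{proof}
Take a term of least count. Flattening it does not increase the count, because
recursive processes are substituted only in time-guarded positions. A $\tau$-move
deletes a counted prefix and uncovers nothing that was time-guarded. An update
changes no process.
\end{proof}

\begin{proposition}\label{prop:update}
If $M\approx N$ then $M[s@h\mapsto v]\approx N[s@h\mapsto v]$.
\end{proposition}
\begin{proof}
Fix $s$, $h$ and $v$, and abbreviate $K[s@h\mapsto w]$ to $K[w]$. Note that
$K[w][w']=K[w']$. Write $K\leadsto K'$ if $K$ reaches $K'$ by a sequence of
$\tau$-transitions and updates of $s$ at $h$ in which there is at least one
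update, and the last update writes $v$. The relation $\leadsto$ is transitive. If
$L\approx K\leadsto K'$ then $L\leadsto L'\approx K'$ for some $L'$, since the
answering sequence performs the same updates.

Any step $K\tr\tau K'$ can be replayed after an update. If it reads $s$ at $h$,
let $w$ be the value read; otherwise let $w=v$. By (F1) and (F3),
\[
K[v]\tr{s@h?w}K[w]\tr\tau K'[w]\tr{s@h?v}K'[v],
\qquad\text{so}\quad K[v]\leadsto K'[v].
\]
Now $M\tr{s@h?v}M[v]$ has an answer
$N\Longrightarrow N_1\tr{s@h?v}N_1[v]\Longrightarrow N'$ with $N'\approx M[v]$.
Replay the steps from $N$ to $N_1$, and continue with
$N_1[v]\tr{s@h?v}N_1[v]\Longrightarrow N'$. This and the symmetric argument give
\begin{equation}\label{eq:cycle}
N[v]\leadsto N'\approx M[v]\qquad\text{and}\qquad M[v]\leadsto M'\approx N[v].
\end{equation}

Choose $K$ of least weight among the networks bisimilar to $M[v]$.
By~\eqref{eq:cycle} there are $K_1$ and $K_2$ with
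\[
K\leadsto K_1\leadsto K_2,\qquad K_1\approx N[v],\qquad K_2\approx M[v].
\]
Since $\|K_2\|\ge\|K\|$, Lem.~\ref{lem:weight} shows that neither sequence
contains a $\tau$-transition. Both therefore consist of updates only, the last
writing $v$. Hence $K_1=K[v]=K_2$, and $M[v]\approx N[v]$.
\end{proof}

\begin{remark}\label{rem:undo}
The proof of~\cite[Thm.~3]{CLM15} picks a value $w$ with $M[v][w]=M$. There is no
such value when two nodes at $h$ store different values for the same
location-dependent sensor $s$, which well-formedness allows. The proof above
covers this case too, because it restores a value for just one step at a time.
\end{remark}

\begin{theorem}\label{thm:congruence}
Bisimilarity is contextual.
\end{theorem}
\begin{proof}
Updates are covered by Prop.~\ref{prop:update}. The transitions of $\res cM$ are
those of $M$ whose label does not mention $c$, with the restriction kept in
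place. So $\{(\res cM,\res cN):M\approx N\}$ is a bisimulation.

We show that the well-formed pairs $(M|O,\,N|O)$ with $M\approx N$ also form a
bisimulation. A transition of $M|O$ is of one of four kinds.
\begin{itemize}
\item \emph{An update.} Answer with the same update and use
Prop.~\ref{prop:update}.
\item \emph{A barb or an untimed action of one component.} An action of $O$ is
copied. An action of $M$ has an answer from $N$ that contains no $\sigma$ and no
update, so it can be performed beside $O$.
\item \emph{A communication between $M$ and a node of $O$ at $k$.} Then
$M\tr\alpha M'$, where $\alpha$ is $\overline cv\triangleright k$ or
$cv\triangleright k$. Take an answer $N\Tr\alpha N'\approx M'$. Its visible step
occurs within range of $k$, so it synchronises with the same step from $O$ to
$O'$. Thus $N|O\Longrightarrow N'|O'$.
\item \emph{A time step $M|O\tr\sigma M'|O'$.} Take an answer
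$N\Longrightarrow N_1\tr\sigma N_2\Longrightarrow N'\approx M'$ to
$M\tr\sigma M'$. It gives $N|O\Tr\sigma N'|O'$, provided $N_1|O\notau$. By (F2),
none of $M$, $N_1$ and $O$ has a $\tau$-transition. So a $\tau$-transition of
$N_1|O$ would be a communication with $O$, through some $N_1\tr\alpha$ as in the
previous case. Then $N\Tr\alpha$, hence $M\Tr\alpha$, hence $M\tr\alpha$. This
gives $M|O\tr\tau$, contradicting (F2).\qedhere
\end{itemize}
\end{proof}

\begin{theorem}[Soundness]\label{thm:sound}
If $M\approx N$ then $M\cong N$.
\end{theorem}
\begin{proof}
Bisimilarity is symmetric, and it is contextual by Thm.~\ref{thm:congruence}. It
is reduction closed because reductions are the transitions labelled $\tau$,
$\sigma$ and $a$. It preserves barbs because an answer to $M\tr{a@h!v}M$ begins
with $N\Longrightarrow N_1\downarrow_{a@h!v}$.
\end{proof}

We turn to completeness. A \emph{clock} is a node
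\[
C=\node m{\{t\mapsto0\}}{\fix X\,t!1.\sigma.t!0.X}\stat l,
\]
where $t$ is an actuator. Its only moves form the cycle
\[
C\to_tC_1\to_\sigma C_2\to_tC.
\]
By (F2), both $C$ and $C_2$ stop time in any network that contains them. An
\emph{observer} $E$ is a clock in parallel with finitely many stationary nodes
that have no sensors and run $\nil$.

\begin{lemma}\label{lem:clock}
Let $E$ be an observer whose clock has actuator $t$, and let $N|E$ be well-formed.
\begin{enumerate}
\item A sequence of reductions of $N|E$ without $\to_t$ contains no time step. It
consists of reductions of $N$ and leaves $E$ unchanged.
\item If $N\tr\sigma N'$ then $N|E\to_t\to_\sigma\to_tN'|E$.
\item If $N|E\to^*\to_t\to^*\to_t\to^*Z$ then $Z=N'|E$ with $N\Tr\sigma N'$.
\end{enumerate}
\end{lemma}
\begin{proof}
The observer never communicates and has no $\tau$-move, and only the clock can
change $t$. Item~1 follows because $C$ stops time. For item~2, run the cycle once;
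the terminated nodes let time pass and stay as they are. In item~3, the clock is
in state $C$ before the first $\to_t$ and after the second, so no time passes
there. In between it must go from $C_1$ to $C_2$. This takes one time step, in
which the derivative of $N$ takes part, and $C_2$ forbids another. All the other
steps are $\tau$-transitions of derivatives of $N$.
\end{proof}

\begin{theorem}[Completeness]\label{thm:complete}
If $M\cong N$ then $M\approx N$.
\end{theorem}
\begin{proof}
Define
\[
M\rel N\quad\text{if and only if}\quad M|E\cong N|E\ \text{ for some observer }E,
\]
both compositions being well-formed. This relation is symmetric. It contains
$\cong$, by contextuality applied to a fresh clock. We show that it is a
bisimulation. Let $M|E\cong N|E$ and $M\tr\alpha M'$.
\begin{itemize}
\item Let $\alpha$ be $\tau$ or an actuator $a$; by well-formedness $a\ne t$. Then
$M|E\to_\alpha M'|E$, and reduction closure gives an answer without $\to_t$. By
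Lem.~\ref{lem:clock}(1) it ends in $N'|E\cong M'|E$, with $N\Tr{\hat\alpha}N'$.

\item Let $\alpha=\sigma$. By Lem.~\ref{lem:clock}(2),
$M|E\to_t\to_\sigma\to_tM'|E$. Apply reduction closure to these three steps. By
Lem.~\ref{lem:clock}(3) the answer ends in $N'|E\cong M'|E$, with $N\Tr\sigma N'$.

\item Let $\alpha$ be $\overline cv\triangleright k$ or $cv\triangleright k$. For
a fresh node name $p$ and a fresh actuator $f$, put
\[
T=\node p{\{f\mapsto0\}}Q\stat k,\qquad T'=\node p{\{f\mapsto1\}}\nil\stat k,
\]
where $Q$ is $\tout{c(x).[x=v](f!1.\nil);\nil}\nil$ in the first case and
$\tout{\out cv.f!1.\nil}\nil$ in the second. Then
$M|T|E\to_\tau\to_fM'|T'|E$. Contextuality and reduction closure give
\[
N|T|E\to^*\to_f\to^*Z\cong M'|T'|E.
\]
By Lem.~\ref{lem:clock}(1), applied to $N|T$, no time passes and $E$ does not
move. The node $p$ can change $f$ only after exchanging $v$ on $c$ with a
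derivative of $N$, within range of $k$, and it takes part in no other step. Hence
$Z=N'|T'|E$ with $N\Tr\alpha N'$. Since $T'|E$ is again an observer, $M'\rel N'$.

\item Let $\alpha=a@h!v$, so that $M'=M$. By barb preservation and
Lem.~\ref{lem:clock}(1), $N\Longrightarrow N_1$ with $(N_1|E)\downarrow_{a@h!v}$.
The actuator $a$ belongs to $M$, hence not to $E$, so $N_1$ has the barb. By (F1)
so does $N$. Thus $N\tr\alpha N$, and $M\rel N$.

\item Let $\alpha=s@h?v$. Answer with $N'=N[s@h\mapsto v]$. Since $E$ has no
sensors, updating both sides of $M|E\cong N|E$ gives $M'|E\cong N'|E$.\qedhere
\end{itemize}
\end{proof}

Thms.~\ref{thm:sound} and~\ref{thm:complete} together give the main result.

\begin{corollary}[Full abstraction]
For all well-formed networks, $M\approx N$ if and only if $M\cong N$.
\end{corollary}

\begin{remark}
Prop.~\ref{prop:update} does need a termination argument such as
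Lem.~\ref{lem:weight}. If recursion could be guarded by untimed prefixes, we could
define
\[
P=s?(x).[x=0]Q;\nil\qquad\text{and}\qquad Q=s?(x).[x=0]P;(a!1.\nil).
\]
With $\I(s)=\I(a)=0$, the nodes $\nd P$ and $\nd Q$ reach each other silently, so
they are bisimilar. Once $s$ is set to $1$, only the second has a transition
$\Tr a$.
\end{remark}

\section{Conclusions and related work}\label{sec:concl}

We have derived full abstraction for \cait\ from one choice of a minimal network
and one clock.

The calculus and the theorem are due to Castiglioni, Lanotte and
Merro~\cite{CLM15}, and the model of time to Hennessy and Regan~\cite{HR95}. The
theorem was published by Lanotte and Merro in~\cite{LM16,LM18}, and we know of no
proof outside these three versions. The comparison below, including its
numbering, refers to the text of~\cite{CLM15} only.

For sensor updates, Thm.~3 of that paper orders pairs of bisimilar networks,
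inverts an update, and applies the induction hypothesis to three different pairs.
Prop.~\ref{prop:update} needs neither the order on pairs nor the inverse. For
completeness, that paper shows that $\cong$ observes time (Prop.~5) and preserves
strong barbs (Prop.~6). It also cancels two kinds of residual test (Lem.~1 and an
auxiliary lemma in its Appendix). Each cancellation is a separate coinductive
argument through all the clauses defining $\cong$, and involves the transitivity
of $\cong$ and a new choice of names for the test. Here Lem.~\ref{lem:clock},
which only describes the runs of a three-state node, takes the place of all four
results.

Several ingredients are borrowed. From~\cite{CLM15} come the idea of counting
prefixes, the argument for parallel composition, and the communication tests,
which we have shortened. That paper also uses a pending actuator write to stop
time in single-use tests, and credits Cerone et al.~\cite{CHM15} for the idea of
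observing time through a context. Keeping a self-renewing observer inside the
candidate bisimulation goes back to the work of Milner and Sangiorgi on barbed
bisimulation~\cite{MS92,San92}. Flat forms and harmony results are
standard~\cite{SW01}, and no novelty is claimed for Thm.~\ref{thm:harmony}. What
this paper adds is the replay and minimality argument of Prop.~\ref{prop:update},
and the use of a cyclic clock to dispense with cancellation.

\appendix
\section{Technical Proofs}

\paragraph{Proof of Thm.~\ref{thm:harmony}.}
\emph{Step 1: structural congruence.}
Say that two multisets of threads \emph{agree} if they can be paired off so that
paired threads have the same leading prefix and congruent continuations. If $X$
is time-guarded in $P$, it occurs only in continuations, so
$\thr(P\sub RX)=\thr(P)\sub RX$. Hence the two sides of each process axiom have
the same threads. If an axiom is applied inside a context, the threads agree, by
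induction on the context. Indeed, a prefix or timeout gives a single thread with
congruent continuations; parallel composition takes unions; a conditional selects
the same branch on both sides; and recursion substitutes congruent processes into
continuations. The network axioms only rearrange nodes and restrictions, or add
or remove $\zero$ or a restriction that binds nothing.

So, for suitable names of the bound channels, congruent networks have the same
nodes up to agreement of threads. Whether a move is enabled does not depend on
continuations, and $\equiv$ is closed under substitution. Therefore congruent
networks have the same moves.

\smallskip\noindent
\emph{Step 2: untimed transitions.}
Up to $\equiv$ on the result, the untimed transitions of a process are exactly
the following: one thread fires by its axiom, or two complementary threads on a
channel of range $-1$ fire together with label $\tau$, and the other threads are
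unchanged. Every transition has this form, by rule induction: \rn{Fix} and
conditionals preserve threads, \rn{ParP} adds idle threads, and \rn{Com} joins two
single firings. Conversely, the same rules derive every such firing, by induction
on the number of operators outside all threads. Unfolding a recursion decreases
this number.

The node rules turn these firings into exactly the moves (M1)--(M3) of one node.
We conclude by induction on the network. An untimed move of $M_1|M_2$ is a move of
one side, as in \rn{ParN}, or a move (M2) across the two sides. The latter is a
pair of complementary moves (M3) within range, as in \rn{GlbCom}. The untimed
moves of $\res cM$ are those of $M$ other than (M3) on $c$, as in \rn{Res}.

\smallskip\noindent
\emph{Step 3: untimed reductions.}
The first six rules of Tab.~\ref{tab:red} are instances of (M1) and (M2). Such a
move remains available when idle threads, nodes or restrictions are added, as in
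\rn{parp}, \rn{parn} and \rn{res}. By Step~1, its result is determined node by
node up to $\equiv$, and \rn{struct} preserves moves. So every untimed reduction
is a move. Conversely, given a move (M1) or (M2), reorder the flat form so that
the acting nodes and threads come first. Apply the matching one of the six rules,
and then \rn{parp}, \rn{parn}, \rn{res} and \rn{struct}.

\smallskip\noindent
\emph{Step 4: time.}
Call the threads $\sigma.Q$ and $\tout{\pi.P}Q$ \emph{waiting}. The move (M4) is
enabled exactly when all threads are waiting and there is no $\tau$-move. By
Steps~2 and~3, each negative premise on a network, in either table, says that
there is no $\tau$-move.

For a single node in flat form, \rn{time} is thus (M4). The two inductions of
Step~2, with \rn{TimeParP} for parallel composition, show that a process has a
$\sigma$-transition exactly when all its threads are waiting and it has no
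$\tau$-transition, and that the result is the one in (M4). So the timed node rule
of Tab.~\ref{tab:lts} is (M4) as well.

Finally, a $\tau$-move of a component is a $\tau$-move of the whole. Hence
$M_1|M_2$ has a $\sigma$-move exactly when both sides have one and $M_1|M_2$ has no
$\tau$-move, and the results compose. The $\sigma$-moves of $\res cM$ are those of
$M$, and $\zero\mv\sigma\zero$. These are the remaining time rules of both tables,
apart from \rn{struct}, which Step~1 covers. Rule induction in one direction, and
induction on the network in the other, complete the proof.\hfill$\square$

\end{document}
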